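\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Equivalence of mixing, the Poincar\'e inequality and the LSI\\ in spin systems with $\ell^2$-bounded interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For unbounded continuous spins we show that a uniform Poincar\'e inequality, a uniform logarithmic Sobolev inequality and a Wasserstein form of the Dobrushin--Shlosman mixing condition are equivalent whenever the interaction matrix is bounded on $\ell^2$. The interaction need not be small, summable or decaying. If it is dominated by a summable kernel on $\Z^d$, the three conditions are also equivalent to summable decay of correlations, and algebraic decay of any order $d+\alpha$ passes from the interaction to the correlations without loss. The equivalence was previously known for decay of order $2d+\alpha$. Examples show that neither hypothesis on the interaction can be dropped.
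\end{abstract}

\section{Introduction}

This article is about real-valued spins on $\Z^d$ and their Gibbs measures $\mu_\Lambda^\omega$ in a finite volume $\Lambda$ with boundary values $\omega$ (see Section~\ref{s_setting}). There are three standard ways of saying that such a system is at high temperature:
\begin{enumerate}
\item The measures $\mu_\Lambda^\omega$ depend weakly on $\omega$, in the sense of a mixing condition of Dobrushin--Shlosman type.
\item They satisfy a logarithmic Sobolev inequality (LSI) with one constant for all $\Lambda$ and $\omega$.
\item They satisfy a Poincar\'e inequality (PI) with one constant for all $\Lambda$ and $\omega$.
\end{enumerate}
The first property is static. The other two say that the Glauber dynamics relaxes exponentially fast, in entropy and in variance respectively. For a single measure the LSI is strictly stronger than the PI. Nevertheless, Stroock and Zegarlinski~\cite{SZ} proved that the three properties coincide for compact spins with finite-range interaction. Laroche~\cite{La} treated compact spins with infinite-range interaction, and Yoshida~\cite{Yo} unbounded spins with finite-range interaction. Henderson and Menz~\cite[Theorem~2.9]{HM} obtained the equivalence for unbounded spins and diagonally dominant interactions with $|M_{ij}|\le C(1+|i-j|)^{-2d-\alpha}$, the same order as in~\cite{La}. They derive from the PI that correlations decay with order $d+\alpha/2$, and then apply a criterion of Otto and Reznikoff~\cite{OR} in the form given by Menz~\cite{Me}. To our knowledge the order $2d+\alpha$ has not been lowered since.

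Our main result, Theorem~\ref{t_main}, removes the decay assumption. It is enough that the interaction matrix be a bounded operator on $\ell^2$, with arbitrarily large norm. The mixing condition then states that $\omega\mapsto\mu_\Lambda^\omega$ is Lipschitz from $\ell^2$ to the quadratic Wasserstein distance. The geometry of $\Z^d$ plays no role, so the result also covers arbitrary graphs of bounded degree, mean-field couplings, and couplings of spin glass type whose rows are not uniformly summable.

The second part of Theorem~\ref{t_main} concerns the pointwise mixing conditions of~\cite{HM}. They join the list of equivalences for every interaction that is dominated by a summable kernel. In particular this holds for every order $d+\alpha$, and the correlations then decay with the same order. Both the range and the rate are optimal. The phase transitions expected in one dimension for orders in $(1,2]$ are thus no obstruction: where they occur, all the conditions fail together.

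The implication from mixing to the LSI rests on a criterion, Theorem~\ref{t_lsi}, that does not need a quadratic interaction. It therefore applies to the many-body interactions left open in~\cite[Remark~2.8]{HM}.

There are two groups of earlier results that do not use spatial decay. For continuous spins, Otto and Reznikoff~\cite{OR} and Marton~\cite{Ma13} prove the LSI when a suitable norm of the interaction is smaller than the single-site LSI constant. For finite spin spaces, a spectral gap under all pinnings implies spectral independence~\cite{AJKPV}, which gives entropy inequalities on graphs of bounded degree if the marginals are bounded below~\cite{CLV}; see~\cite{CE,JPV} for further developments. Closest to our method is the work of Chen and Feng~\cite{CF}, who use a coupling condition in the Hamming distance to compare relaxation times on graphs of large degree. A lower bound on the marginals is not available for unbounded spins, and we work with transport distances instead.

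\section{Main Results}

\subsection{Setting}\label{s_setting}

The formal Hamiltonian is
\begin{equation}\label{e_H}
H(x)=\sum_i\big(\psi_i(x_i)+s_ix_i\big)+\frac12\sum_{i,j}M_{ij}x_ix_j ,
\end{equation}
with a fixed field $s$ and a symmetric matrix $M$. As in~\cite{HM}, the single-site potentials split as $\psi_i=\psi_{i,c}+\psi_{i,b}$. We take both parts smooth, with
\begin{equation}\label{e_psi}
\psi_{i,c}''\ge0,\qquad |\psi_{i,b}|+|\psi_{i,b}'|\le C_0 .
\end{equation}
We assume that there are $\delta,K>0$ such that every finitely supported vector $v$ satisfies
\begin{equation}\label{e_M}
\sum_{i,j}M_{ij}v_iv_j\ge\delta|v|^2,\qquad \Big|\sum_{i\ne j}M_{ij}v_iv_j\Big|\le K|v|^2 .
\end{equation}
Throughout, $|\cdot|$ is the Euclidean norm. The first inequality is weaker than diagonal dominance. The second holds, for instance, if $\sum_{j\neq i}|M_{ij}|\le K$ for all $i$.

A \emph{kernel} is an even, nonnegative, summable function $J$ on $\Z^d$. It is \emph{of order} $d+\alpha$, where $\alpha>0$, if $J(z)\le C(1+|z|)^{-d-\alpha}$. Only where we say so do we assume that
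\begin{equation}\label{e_J}
|M_{ij}|\le J(i-j)\quad\text{for all $i\ne j$ and some kernel $J$.}
\end{equation}

For finite $\Lambda$, the measure $\mu_\Lambda^\omega$ on $\R^\Lambda$ has density proportional to $e^{-H(\cdot,\omega)}$, where only the terms of~\eqref{e_H} that involve a spin in $\Lambda$ are kept. Boundary values are always tempered: $\sum_{j\notin\Lambda}|M_{ij}\omega_j|<\infty$ for $i\in\Lambda$. Conditioning $\mu_\Lambda^\omega$ on some spins gives a measure of the same family. The word \emph{uniform} means uniform in $\Lambda$ and $\omega$.

For probability measures $\nu=f\mu$ put $\Ent(\nu\|\mu)=\int\log f\,d\nu$ and $I(\nu\|\mu)=\int|\nabla\log f|^2d\nu$. The measure $\mu$ satisfies LSI($\varrho$), respectively PI($\varrho$), if
\[
\Ent(\nu\|\mu)\le\frac1{2\varrho}I(\nu\|\mu),\qquad\text{respectively}\qquad \var_\mu(g)\le\frac1\varrho\int|\nabla g|^2d\mu,
\]
for all positive $C^1$ densities $f$, respectively all $g\in H^1(\mu)$. We write $W_1,W_2$ for the Wasserstein distances and $\pi|_B$ for the marginal of a measure $\pi$ on the coordinates in $B$. We use the following standard facts (see~\cite{BGL}). LSI($\varrho$) implies PI($\varrho$). By the theorem of Otto and Villani~\cite{OV,BoGL}, it also implies
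\begin{equation}\label{e_OV}
W_2(\nu,\mu)^2\le\frac2\varrho\Ent(\nu\|\mu)\le\frac1{\varrho^2}I(\nu\|\mu).
\end{equation}
By the Bakry--\'Emery criterion and the Holley--Stroock lemma, a density proportional to $e^{-U_c-U_b}$ with $U_c-\frac\delta2|x|^2$ convex satisfies LSI($\delta e^{\inf U_b-\sup U_b}$).

\subsection{Main Results}

We begin with the mixing conditions. The first makes sense without any decay. It asks for a constant $\kappa$ such that, whenever $\omega$ and $\tilde\omega$ differ at finitely many sites,
\begin{equation}\label{e_W}
W_2(\mu_\Lambda^\omega,\mu_\Lambda^{\tilde\omega})\le\kappa|\omega-\tilde\omega| .
\end{equation}
Each of the other three asks for a kernel $G$, independent of $\Lambda$ and $\omega$. They are the decay of correlations, the Dobrushin--Shlosman condition, and the decay of spin-spin correlations:
\begin{align}
|\cov_{\mu_\Lambda^\omega}(f,g)|&\le\sum_{i,j\in\Lambda}G(i-j)\|\nabla_if\|_\infty\|\nabla_jg\|_\infty,\label{e_DC}\\
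|\mu_\Lambda^\omega(f)-\mu_\Lambda^{\tilde\omega}(f)|&\le\sum_{i\in\Lambda,\,k\notin\Lambda}G(i-k)\|\nabla_if\|_\infty|\omega_k-\tilde\omega_k|,\label{e_DS}\\
|\cov_{\mu_\Lambda^\omega}(x_i,x_j)|&\le G(i-j).\label{e_SS}
\end{align}
Here $f,g$ are Lipschitz functions on $\R^\Lambda$. Our first result says that the PI implies mixing.

\begin{thm}\label{t_mix}
Assume~\eqref{e_psi}, \eqref{e_M} and a uniform PI($\varrho$). Then~\eqref{e_W} holds with $\kappa=K/\varrho$. If also~\eqref{e_J} holds, there is a kernel $G$ such that for all $\mu=\mu_\Lambda^\omega$ and $f,g\in H^1(\mu)$,
\begin{equation}\label{e_cov}
|\cov_\mu(f,g)|\le\sum_{i,j\in\Lambda}G(i-j)\|\nabla_if\|_{L^2(\mu)}\|\nabla_jg\|_{L^2(\mu)},
\end{equation}
and such that~\eqref{e_DC}, \eqref{e_DS} and~\eqref{e_SS} hold. If $J$ is of order $d+\alpha$, so is $G$.
\end{thm}

We state the step from mixing to the LSI for general Hamiltonians. A \emph{finite system} is a finite set $V$ with a function $H\in C^\infty(\R^V)$. For $S\subset V$ and $x\in\R^V$, let $\mu_S^x$ be the probability measure on $\R^S$ with density proportional to $e^{-H(\cdot,x_{V\setminus S})}$. We require each $\mu_S^x$ to exist and to have some finite exponential moment, and we put $\mu=\mu_V$. We say that the \emph{interaction is bounded by $K$} if
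\begin{equation}\label{e_K}
\|A\|_{\ell^2\to\ell^2}\le K\quad\text{for every matrix with $A_{ii}=0$ and $\inf\nabla_i\nabla_jH\le A_{ij}\le\sup\nabla_i\nabla_jH$, $i\ne j$.}
\end{equation}
For~\eqref{e_H} this is the second inequality in~\eqref{e_M}. It also holds if $\sum_{j\ne i}\sup|\nabla_i\nabla_jH|\le K$ for all $i$.

\begin{thm}\label{t_lsi}
Consider a finite system whose interaction is bounded by $K$, and suppose that
\begin{equation}\label{e_Wfin}
W_2(\mu_S^x,\mu_S^y)\le\kappa|x_{V\setminus S}-y_{V\setminus S}|\qquad\text{for all $S\subset V$ and $x,y\in\R^V$.}
\end{equation}
Let $q=\lceil4(1+\kappa^2)\rceil$, and suppose that all $\mu_S^x$ with $|S|\le q$ satisfy LSI($\varrho_0$). Then $\mu$ satisfies the LSI with constant
\[
\varrho_0\,\big(q+qK/\varrho_0\big)^{-Cq^3},
\]
where $C$ is an absolute constant.
\end{thm}

The next statement leads from the pointwise conditions back to the LSI. For~\eqref{e_SS}, diagonally dominant $M$ and kernels of order $d+\alpha$, it is due to Menz~\cite{Me}. Our proof is independent of his.

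\begin{thm}\label{t_ss}
Assume~\eqref{e_psi}, \eqref{e_M} and~\eqref{e_J}. If~\eqref{e_SS} holds, or if~\eqref{e_DS} holds for all $f$ that depend on a single spin, then the measures $\mu_\Lambda^\omega$ satisfy a uniform LSI.
\end{thm}

Together these theorems give the main result.

\begin{thm}\label{t_main}
Assume~\eqref{e_psi} and~\eqref{e_M}. Then the following are equivalent:
\begin{enumerate}
\item a uniform LSI;
\item a uniform PI;
\item the Wasserstein mixing condition~\eqref{e_W}.
\end{enumerate}
If the interaction satisfies~\eqref{e_J}, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{3}
\item the decay of correlations~\eqref{e_DC};
\item the Dobrushin--Shlosman condition~\eqref{e_DS};
\item the decay of spin-spin correlations~\eqref{e_SS}.
\end{enumerate}
If these conditions hold and $J$ is of order $d+\alpha$, then $G$ can be chosen of order $d+\alpha$.
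\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is standard. Theorem~\ref{t_mix} shows that (2) implies (3)--(6) and gives the last assertion. Theorem~\ref{t_lsi} gives $(3)\Rightarrow(1)$, because volumes with at most $q$ sites satisfy the LSI with $\varrho_0=\delta e^{-2qC_0}$. Finally, (4) contains (6), and Theorem~\ref{t_ss} gives $(5)\Rightarrow(1)$ and $(6)\Rightarrow(1)$.
\end{proof}

\begin{rem}
In~\cite{HM} the mixing conditions are written with the distance between the supports and a power $\beta$ of their sizes. For $G$ of order $d+\alpha$, conditions~\eqref{e_DC} and~\eqref{e_DS} imply those versions with $\beta=1$. Conversely, each of those versions contains one of the hypotheses of Theorem~\ref{t_ss}. They may therefore be added to the list whenever $J$ is of order $d+\alpha$.
\end{rem}

\begin{rem}[General interactions]
Consider finite systems with $H=H_c+\sum_i\psi_{i,b}(x_i)$, where $\nabla^2H_c\ge\delta$, the $\psi_{i,b}$ are as in~\eqref{e_psi}, and~\eqref{e_K} holds. Lemma~\ref{l_PIW} and Theorem~\ref{t_lsi} give the equivalence of (1)--(3) for them, with constants independent of $V$. If $\sup|\nabla_i\nabla_jH|\le J(i-j)$ for $i\neq j$, the proofs below also give the equivalence with (4) and (5). The quadratic form of the interaction is needed only for (6) and for restricting~\eqref{e_DS} to functions of one spin.
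\end{rem}

Both hypotheses on the size of the interaction are needed.

\begin{prop}\label{p_sharp}
(a) Let $\psi_i=0$, and assume~\eqref{e_M} and $\sup_iM_{ii}<\infty$. Then a uniform LSI holds, while~\eqref{e_SS} forces $|M_{ij}|\le CG(i-j)$ for $i\ne j$. Hence the rate in Theorem~\ref{t_main} is optimal, and the equivalence of (1) and (6) fails for some interactions with $|M_{ij}|\le C(1+|i-j|)^{-d}$.

(b) There is a system with~\eqref{e_psi} and $M_{ii}\ge1+\sum_{j\ne i}|M_{ij}|$, but with unbounded $M$, that satisfies a uniform PI and no uniform LSI.
\end{prop}

We have not optimized the constant in Theorem~\ref{t_lsi}. We also do not know whether a uniform bound on the operator norm of the spin covariance matrices already implies (1)--(3).

\paragraph{Outline of article:} Sections~\ref{s_mix}, \ref{s_lsi} and~\ref{s_ss} contain the proofs of Theorems~\ref{t_mix}, \ref{t_lsi} and~\ref{t_ss}. The central argument is the one in Section~\ref{s_lsi}. The examples for Proposition~\ref{p_sharp} are in Section~\ref{s_sharp}.

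\section{Proof of Theorem~\ref{t_mix}: The Poincar\'e inequality implies mixing}\label{s_mix}

\subsection{The Wasserstein mixing condition}

The first assertion follows from the next lemma with $\varepsilon=K$, where $x$ collects the boundary spins at which $\omega$ and $\tilde\omega$ differ. We use the Hamilton--Jacobi method of~\cite{BoGL}.

\begin{lem}\label{l_PIW}
Let $H(z,x)$ be smooth with $\|\nabla_z\nabla_xH\|_{\ell^2\to\ell^2}\le\varepsilon$ everywhere. If all the probability measures $\pi_x\propto e^{-H(z,x)}dz$ satisfy PI($\varrho$), then $W_2(\pi_x,\pi_y)\le\frac\varepsilon\varrho|x-y|$.
\end{lem}

\begin{proof}
Let $x_t=x+t(y-x)$ and $g_t=\partial_tH(\cdot,x_t)$, so that $|\nabla g_t|\le\varepsilon|x-y|$. For bounded Lipschitz $u$, the function $u_t(z)=\inf_{z'}\{u(z')+|z-z'|^2/(2t)\}$ is Lipschitz in $(t,z)$ and solves $\partial_tu_t=-\frac12|\nabla u_t|^2$ almost everywhere. The PI provides an exponential moment, which allows us to differentiate under the integral. Applying the PI to $u_t$ and $g_t$, we get for almost every $t$
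\[
\frac d{dt}\pi_{x_t}(u_t)=-\frac12\pi_{x_t}(|\nabla u_t|^2)-\cov_{\pi_{x_t}}(u_t,g_t)\le\sup_{a\ge0}\Big(-\frac{a^2}2+\frac{\varepsilon|x-y|}\varrho a\Big)=\frac{\varepsilon^2|x-y|^2}{2\varrho^2}.
\]
Integrate over $[0,1]$ and use Kantorovich duality, $\frac12W_2(\pi_x,\pi_y)^2=\sup_u\{\pi_y(u_1)-\pi_x(u)\}$.
\end{proof}

\subsection{Decay of correlations}

\subsubsection*{Representation of the covariance and a block estimate}

Fix $\mu=\mu_\Lambda^\omega$ and $f\in H^1(\mu)$. In this subsection $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. Let $\cL_S=\sum_{j\in S}(\nabla_j^2-\nabla_jH\,\nabla_j)$ and $\cL=\cL_\Lambda$. The operator $\cL$ is essentially self-adjoint on $C_c^\infty$ (see~\cite[Section~3.2]{BGL}), and by the PI there is $\varphi$ in its domain with $-\cL\varphi=f-\mu(f)$. Put $a_j=\|\nabla_j\varphi\|$ and $b_j=\|\nabla_jf\|$, extended by zero outside $\Lambda$. Then
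\begin{equation}\label{e_rep}
|\cov_\mu(f,g)|=|\langle\nabla\varphi,\nabla g\rangle|\le\sum_ja_j\|\nabla_jg\| .
\end{equation}
We claim that for every $S\subset\Lambda$,
\begin{equation}\label{e_block}
\varrho\sum_{j\in S}a_j^2\le\sum_{j\in S}a_jb_j+\sum_{j\in S,\,k\notin S}J(j-k)a_ja_k .
\end{equation}
This is essentially~\cite[Lemma~4.5]{HM}, which builds on~\cite{Le}. We keep the source term, and we do not apply Young's inequality to $a_ja_k$, which is the step that halves the exponent in~\cite{HM}.

Let $\phi\in C_c^\infty$. The PI for the conditional measures on $S$ gives $\|\nabla_S\phi\|^2=-\langle\phi,\cL_S\phi\rangle\le\varrho^{-1/2}\|\nabla_S\phi\|\|\cL_S\phi\|$. For $j\ne k$, two integrations by parts give $\langle\cL_j\phi,\cL_k\phi\rangle=\|\nabla_j\nabla_k\phi\|^2+\langle\nabla_j\phi,(\nabla_j\nabla_kH)\nabla_k\phi\rangle$. Hence
\[
\varrho\|\nabla_S\phi\|^2\le\|\cL_S\phi\|^2\le\langle\cL_S\phi,\cL\phi\rangle+\sum_{j\in S,\,k\in\Lambda\setminus S}J(j-k)\|\nabla_j\phi\|\|\nabla_k\phi\| .
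\]
Let $\phi\to\varphi$ in the graph norm of $\cL$. Then $\nabla\phi\to\nabla\varphi$, and $\|\cL_S\phi\|$ stays bounded by the last display. Therefore $\langle\cL_S\phi,\cL\phi\rangle=\langle\nabla_S\phi,\nabla_Sf\rangle+o(1)$, and~\eqref{e_block} follows.

\subsubsection*{Averaging and conclusion}

As in~\cite{BH,HM} we average~\eqref{e_block} over many sets $S$. Here they are the level sets of an exponential weight. By dominated convergence we can choose $R$ so large that the kernel
\[
p(z)=\varrho^{-1}J(z)\min\{1,2|z|/R\}
\]
has $\|p\|_1\le\frac12$. For $i\in\Z^d$ let
\[
\chi_j=e^{-2|j-i|/R},\qquad A(i)^2=\sum_j\chi_ja_j^2,\qquad B(i)^2=\sum_j\chi_jb_j^2 .
\]
Apply~\eqref{e_block} to $S=\{j\in\Lambda:\chi_j>t\}$ and integrate over $t>0$. Since $(\chi_j-\chi_{j+z})_+\le\chi_j\min\{1,2|z|/R\}$, we get
\[
A(i)^2\le\frac1\varrho\sum_j\chi_ja_jb_j+\sum_zp(z)\sum_j\chi_ja_ja_{j+z}\le A(i)\Big(\frac{B(i)}\varrho+\sum_zp(z)A(i+z)\Big)
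\]
by Cauchy--Schwarz. Thus $A\le B/\varrho+p*A$. As $A$ is bounded, this can be iterated. Using $a\le A$ and $B\le e^{-|\cdot|/R}*b$ we find
\[
a\le G_0*b,\qquad G_0=\frac1\varrho\sum_{m\ge0}p^{*m}*e^{-|\cdot|/R}.
\]
The function $G_0$ is a kernel. With~\eqref{e_rep} this proves~\eqref{e_cov}, and hence~\eqref{e_DC} and~\eqref{e_SS}, for $G_0$. Since $\partial_{\omega_k}\mu_\Lambda^\omega(f)=-\cov_{\mu_\Lambda^\omega}(f,\nabla_kH)$, condition~\eqref{e_DS} holds for $G_0*J$. We take $G=G_0+G_0*J$.

Finally, let $[p]=\sup_z(1+|z|)^{d+\alpha}p(z)$. If $z=z_1+\dots+z_m$, some $z_k$ has $|z_k|\ge|z|/m$. Hence
\[
[p_1*\dots*p_m]\le m^{d+\alpha}\sum_k[p_k]\prod_{l\ne k}\|p_l\|_1
\]
for any kernels $p_k$. If $[J]<\infty$, this gives $[p^{*m}]\le m^{d+\alpha+1}2^{1-m}[p]$, and then $[G]<\infty$. \qed

\section{Proof of Theorem~\ref{t_lsi}: Mixing implies the LSI}\label{s_lsi}

Increasing $K$ if necessary, we assume $K\ge\varrho_0$. Put
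\[
n=|V|,\qquad L=\sqrt{1+\kappa^2},\qquad Q=qK/\varrho_0,\qquad\text{so that}\quad 4\le4L^2\le q\le Q .
\]
Every conditional measure $\mu_S^x$ is again a finite system that satisfies the hypotheses with the same constants. We use three consequences of~\eqref{e_K}. With $h_{ij}=\sup|\nabla_i\nabla_jH|$ for $i\ne j$ and $h_{ii}=0$,
\begin{gather}
x_T\mapsto(\nabla_iH(x))_{i\notin T}\ \text{ is $K$-Lipschitz for every $T\subset V$},\label{e_K1}\\
\sum_jh_{ij}^2\le K^2\ \text{ for every $i$},\label{e_K2}\\
\sum_i\sup_{z\in\R}\big|\nabla_iH(z,x_{V\setminus i})-\nabla_iH(z,y_{V\setminus i})\big|^2\le K^2|x-y|^2 .\label{e_K3}
\end{gather}
The first two bound a block and a row of a matrix in~\eqref{e_K}. For the third, fix one value $z_i$ for each $i$. By the fundamental theorem of calculus, the vector of differences is $A(x-y)$ for a matrix $A$ as in~\eqref{e_K}.

Let $\nu=f\mu$ be a probability measure, where $f$ is $C^1$ and lies between two positive constants, and let $\nu_S^x$ be its conditional measures. We write $I_i=\int|\nabla_i\log f|^2d\nu$ and $I=\sum_iI_i$. For $B\subset S\subset V$ define
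\[
w(B,S)^2=\int W_2\big(\nu_S^x|_B,\mu_S^x|_B\big)^2\,\nu(dx),\qquad w(S)=w(S,S).
\]
These numbers are finite because $\mu$ has second moments, and $w(V)=W_2(\nu,\mu)$. By~\eqref{e_OV},
\begin{equation}\label{e_small}
w(S)\le\sqrt I/\varrho_0\qquad\text{if }|S|\le q .
\end{equation}

\subsection{The idea of the proof}

The main task is to bound $w(V)$ by a multiple of $\sqrt I$. The mixing condition lets us freeze all but a small fraction $\theta$ of the spins while losing only a constant factor in $w$. The remaining spins need not interact weakly in operator norm. However, if they are chosen at random, the force that they exert on one further random site can be averaged over the position of that site, and~\eqref{e_K1} then gains a factor $\theta$. To turn a bound on this force into a bound on a displacement, we need a transport inequality for the marginal of a single spin.

We state three lemmas now and prove them in Section~\ref{ss_aux}. The first collects the properties of $w$.

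\begin{lem}\label{l_w}
Let $B\subset S\subset V$ and $T=S\setminus B$.
\begin{itemize}
\item[(a)] If $B_1,\dots,B_k\subset S$ are disjoint, then $\sum_aw(B_a,S)^2\le w(S)^2$.
\item[(b)] $w(S)\le w(T)+L\,w(B,S)$.
\item[(c)] $\sum_{i\in T}\big(w(B\cup i,S)^2-w(B,S)^2\big)\le2\kappa^2w(B,S)^2+2\sum_{i\in T}w(i,T)^2$.
\end{itemize}
\end{lem}

The second carries out the freezing. It treats large classes of sites as single units, as Chen and Feng~\cite{CF} do for relaxation times of discrete systems.

\begin{lem}\label{l_freeze}
Let $V=V_0\cup V_1\cup\dots\cup V_r$, $r\ge1$, be a partition into possibly empty classes. Then there is a union $S$ of $V_0$ and at most $q-1$ other classes such that $w(V)\le r^{2q}w(S)$.
\end{lem}

The third is the transport inequality for one spin.

\begin{lem}\label{l_one}
If $f$ depends on a single spin, then $W_2(\nu,\mu)\le\lambda\sqrt I$, where $\lambda=Q^{9q^2}/K$.
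\end{lem}

\subsection{Proof of Theorem~\ref{t_lsi}}

By the usual approximation it suffices to prove the LSI for $f$ as above with bounded gradient.

\subsubsection*{Adding one site}

For $T\subset V$ and $i\notin T$ let $f_T(x)=\mu_T^x(f)$ and
\begin{equation}\label{e_F}
F(i,T)=\|\nabla_i\log f_T\|_{L^2(\nu)} .
\end{equation}
The function $f_T$ lies between the same constants as $f$. By~\eqref{e_K1} and the exponential moments we may differentiate under the integral. Thus $f_T$ is $C^1$, and $\nabla_i\log f_T=\nu_T^x(\nabla_i\log f)-(\nu_T^x-\mu_T^x)(\nabla_iH)$. Consequently
\begin{equation}\label{e_force}
F(i,T)\le\sqrt{I_i}+\big\|(\nu_T^x-\mu_T^x)(\nabla_iH)\big\|_{L^2(\nu)} .
\end{equation}
By~\eqref{e_K1}, the vector $\big((\nu_T^x-\mu_T^x)(\nabla_iH)\big)_{i\notin T}$ has length at most $KW_2(\nu_T^x,\mu_T^x)$.

The measure $\nu_{T\cup i}^x$ has the same $i$-marginal as the probability measure proportional to $f_T\,\mu_{T\cup i}^x$, whose density depends only on the spin $i$. Lemma~\ref{l_one}, applied to the system $\mu_{T\cup i}^x$, therefore gives $w(i,T\cup i)\le\lambda F(i,T)$. Altogether,
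\begin{equation}\label{e_add}
\sum_{i\notin T}w(i,T\cup i)^2\le2\lambda^2\big(I+K^2w(T)^2\big).
\end{equation}

\subsubsection*{Sparse random sets}

Let $i_1,\dots,i_n$ be a uniformly random ordering of $V$ and $S_k=\{i_1,\dots,i_k\}$. Put
\[
\theta=\big(24Le^{\kappa^2}\lambda K\big)^{-2}\le\tfrac12,\qquad w_k^2=\E\,w(S_k)^2,\qquad\bar w=\max_{0\le k\le\theta n}w_k .
\]
We claim that
\begin{equation}\label{e_sparse}
\bar w\le\sqrt I/K .
\end{equation}
Let $1\le k\le\theta n$. Given $S_{k-1}$, the site $i_k$ is uniform among the other $n-k+1\ge n/2$ sites. So~\eqref{e_add} gives
\[
\E\,w(i_k,S_k)^2\le a:=\frac{4\lambda^2}n\big(I+K^2\bar w^2\big).
\]
Fix $1\le m\le\theta n$, let $l=\lfloor m/2\rfloor$, and put $D_k=\E\,w(S_m\setminus S_k,S_m)^2$ for $k\le m$. Given $S_m$ and $S_k$, the site $i_k$ is uniform in $S_k$. Lemma~\ref{l_w}(c) with $S=S_m$ and $T=S_k$ thus yields
\[
D_{k-1}\le\Big(1+\frac{2\kappa^2}k\Big)D_k+2a .
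\]
Since $D_m=0$ and $\sum_{k=l+1}^m1/k\le1$, we get $D_l\le2mae^{2\kappa^2}$. By Lemma~\ref{l_w}(b) and Minkowski's inequality,
\[
w_m\le w_l+L\sqrt{D_l}\le w_{\lfloor m/2\rfloor}+3Le^{\kappa^2}\lambda\sqrt{m/n}\,\big(\sqrt I+K\bar w\big).
\]
Iterate down to $w_0=0$ and use $\sum_{j\ge0}2^{-j/2}\le4$. This gives
\[
\bar w\le12Le^{\kappa^2}\lambda\sqrt\theta\,\big(\sqrt I+K\bar w\big)=\frac{\sqrt I}{2K}+\frac{\bar w}2,
\]
which is~\eqref{e_sparse}.

\subsubsection*{The transport inequality}

Let $r=\lceil2q/\theta\rceil$. Then $r\le Q^{Cq^2}$ for an absolute constant $C$. We show that
\begin{equation}\label{e_WI}
W_2(\nu,\mu)^2\le r^{5q}I/\varrho_0^2 .
\end{equation}
If $n\le r$, apply Lemma~\ref{l_freeze} to the partition into single sites, with $V_0=\emptyset$, and use~\eqref{e_small}. If $n>r$, cut the random ordering into $r$ consecutive pieces $V_1,\dots,V_r$ of fixed lengths at most $2n/r$. Lemma~\ref{l_freeze} gives
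\[
w(V)^2\le r^{4q}\sum_{\Gamma\subset\{1,\dots,r\},\ |\Gamma|<q}w\Big(\bigcup_{c\in\Gamma}V_c\Big)^2 .
\]
There are at most $r^q$ terms. Each union is a uniformly random set of a fixed size, which is at most $2qn/r\le\theta n$. Take expectations and use~\eqref{e_sparse} and $K\ge\varrho_0$ to obtain~\eqref{e_WI}.

\subsubsection*{From transport to entropy}

Let $(X,Y)$ be an optimal coupling of $\nu$ and $\mu$. Then $\nu|_i=\E\,\nu_i^X$ and $\mu|_i=\E\,\mu_i^Y$. By joint convexity of the relative entropy and the single-site LSI,
\[
\Ent(\nu|_i\,\|\,\mu|_i)\le\frac1{2\varrho_0}\E\,I(\nu_i^X\|\mu_i^Y)\le\frac1{\varrho_0}\Big(I_i+\E\sup_z\big|\nabla_iH(z,X_{V\setminus i})-\nabla_iH(z,Y_{V\setminus i})\big|^2\Big).
\]
Sum over $i$ and use~\eqref{e_K3} and~\eqref{e_WI}:
\begin{equation}\label{e_marg}
\sum_i\Ent(\nu|_i\,\|\,\mu|_i)\le C_*I,\qquad C_*=\frac{1+Q^2r^{5q}}{\varrho_0}.
\end{equation}
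We now prove $\Ent(\nu\|\mu)\le C_*I$ by induction on $n$, in the manner of~\cite{LY,CCL}. The case $n=1$ is~\eqref{e_marg}. For $n>1$, the chain rule and the induction hypothesis for $\mu_{V\setminus i}^x$ give
\[
\Ent(\nu\|\mu)=\Ent(\nu|_i\,\|\,\mu|_i)+\int\Ent(\nu_{V\setminus i}^x\|\mu_{V\setminus i}^x)\,\nu(dx)\le\Ent(\nu|_i\,\|\,\mu|_i)+C_*(I-I_i).
\]
Summing over $i$ and using~\eqref{e_marg}, we get $n\Ent(\nu\|\mu)\le C_*I+(n-1)C_*I$. So $\mu$ satisfies LSI($1/(2C_*)$), and this constant has the stated form. \qed

\subsection{Proof of the auxiliary Lemmas~\ref{l_w}, \ref{l_freeze} and~\ref{l_one}}\label{ss_aux}

Optimal couplings can be chosen measurably in a parameter~\cite[Corollary~5.22]{Vi}. We use this without further comment.

\begin{proof}[Proof of Lemma~\ref{l_w}]
It suffices to treat $S=V$. The general case follows by applying this to $\mu_S^x$ and $\nu_S^x$ and integrating against $\nu$, with Minkowski's inequality in (b).

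For (a), project an optimal coupling of $\nu$ and $\mu$ onto each $B_a$.

For (b) and (c), let $(X,Y)$ be an optimal coupling of $\nu|_B$ and $\mu|_B$. Let $\pi$ have $B$-marginal $\nu|_B$ and conditional measures $\mu_T^x$. Keeping the spins in $B$ equal gives $W_2(\nu,\pi)\le w(T)$. Coupling them by $(X,Y)$ and using~\eqref{e_Wfin} gives
\[
W_2(\pi,\mu)^2\le\E|X-Y|^2+\E\,W_2(\mu_T^X,\mu_T^Y)^2\le L^2w(B,V)^2 .
\]
This proves (b). In the same way, for $i\in T$,
\[
w(B\cup i,V)^2-w(B,V)^2\le\E\,W_2(\nu_T^X|_i,\mu_T^Y|_i)^2\le2w(i,T)^2+2\E\,W_2(\mu_T^X|_i,\mu_T^Y|_i)^2 .
\]
As in (a), $\sum_{i\in T}W_2(\mu_T^X|_i,\mu_T^Y|_i)^2\le W_2(\mu_T^X,\mu_T^Y)^2\le\kappa^2|X-Y|^2$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_freeze}]
Start with $S=V$. Suppose that $S$ consists of $V_0$ and $r'\ge q$ other classes. Divide the latter into $q$ groups, each with at least $\lfloor r'/q\rfloor\ge r'/(2q)$ classes. By Lemma~\ref{l_w}(a), the union $B$ of some group has $w(B,S)\le w(S)/\sqrt q\le w(S)/(2L)$. Lemma~\ref{l_w}(b) then gives
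\[
w(S)\le2w(S\setminus B).
\]
Replace $S$ by $S\setminus B$ and repeat. The $s$-th step takes place only if $re^{-(s-1)/(2q)}\ge q\ge e$, which implies $s\le2q\log r$. So the total loss is at most $2^{2q\log r}\le r^{2q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_one}]
Let $f$ depend only on $x_o$. We construct a partition such that, in any set produced by Lemma~\ref{l_freeze}, the site $o$ lies in a cluster of at most $q$ sites that interacts weakly with the rest of that set.

Put $\eta=\varrho_0^2/(8qL^2)$, $A_0=\{o\}$, and
\[
A_{k+1}=A_k\cup\Big\{j:\sum_{i\in A_k}h_{ij}^2>\eta\Big\},\qquad0\le k<q .
\]
By~\eqref{e_K2}, $|A_{k+1}|\le(1+K^2/\eta)|A_k|$. Since $1+K^2/\eta\le1+2Q^2\le Q^3$, we have $|A_k|\le Q^{3k}$.

Let $V_0=\{o\}$, and let every other site of $A_q$ be a class by itself. Give each $j\notin A_q$ the weight $\sum_{i\in A_{q-1}}h_{ij}^2$. Each weight is at most $\eta$, and their sum is at most $K^2|A_{q-1}|$. Fill classes with these sites one after another, and close a class as soon as its weight exceeds $\eta$. This divides $V\setminus A_q$ into at most $1+K^2|A_{q-1}|/\eta$ classes of weight at most $2\eta$. There are at most $2Q^{3q}\le Q^{4q}$ classes besides $V_0$. Lemma~\ref{l_freeze} gives a union $S$ of $\{o\}$ and at most $q-1$ other classes with
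\begin{equation}\label{e_red}
w(V)\le Q^{8q^2}w(S).
\end{equation}

The set $S$ contains at most $q-1$ sites of $A_q\setminus\{o\}$. It therefore misses one of the $q$ disjoint layers $A_{k+1}\setminus A_k$, $0\le k<q$. For such a $k$ put $A=S\cap A_k$ and $T=S\setminus A$. Then $o\in A$ and $|A|\le q$, and $T$ is a union of at most $q-1$ classes that do not meet $A_{k+1}$. Each such class $V_c$ satisfies $\sum_{i\in A,\,j\in V_c}h_{ij}^2\le2\eta$. For a single site of $A_q$ this follows from the definition of $A_{k+1}$, and for the other classes from $A\subset A_{q-1}$. Hence the $A\times T$ block of $\nabla^2H$ has norm at most $\sqrt{2q\eta}=\varrho_0/(2L)$.

The measures $\mu_A^x$ satisfy PI($\varrho_0$). By Lemma~\ref{l_PIW}, the map $x_T\mapsto\mu_A^x$ is thus $1/(2L)$-Lipschitz for $W_2$. Fix the spins outside $S$ and compare the three mixtures
\[
\nu_S^x|_A=\int\nu_A^z\,d\nu_S^x(z),\qquad\int\mu_A^z\,d\nu_S^x(z),\qquad\int\mu_A^z\,d\mu_S^x(z)=\mu_S^x|_A .
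\]
For the first two use the same $z_T$, and for the last two couple $z_T$ optimally. After integration against $\nu$ this gives
\[
w(A,S)\le w(A)+\frac{w(T,S)}{2L}\le\frac{\sqrt I}{\varrho_0}+\frac{w(S)}{2L},
\]
where we used~\eqref{e_small} and Lemma~\ref{l_w}(a). Since $f$ does not depend on $x_T$, we have $w(T)=0$, so Lemma~\ref{l_w}(b) gives $w(S)\le Lw(A,S)$. Hence $w(S)\le2L\sqrt I/\varrho_0\le Q\sqrt I/K$. Together with~\eqref{e_red} this proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{t_ss}: Summable decay of correlations implies the LSI}\label{s_ss}

We regard $\mu_\Lambda^\omega$ as a finite system on $V=\Lambda$ and keep the notation of Section~\ref{s_lsi}.

The following observation is used twice. Let $P$ be a matrix with nonnegative entries. Given an ordering of its index set, let $N_{ij}=P_{ij}$ if $j$ comes strictly before $i$, and $N_{ij}=0$ otherwise. Then $N$ is nilpotent, so $u\le b+Nu$ implies $u\le\sum_mN^mb$. In a uniformly random ordering, a given path with $m$ steps is strictly decreasing with probability at most $1/m!$. Hence, entry by entry,
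\begin{equation}\label{e_order}
N^m\le P^m,\qquad\E\,N^m\le P^m/m!\,.
\end{equation}

\subsubsection*{Reduction to one hypothesis}

We claim that, after changing the kernel $G$,
\begin{equation}\label{e_W1}
W_1(\mu_S^x|_j,\mu_S^y|_j)\le\sum_{k\in V\setminus S}G(j-k)|x_k-y_k|\qquad\text{for }j\in S\subset V .
\end{equation}
By duality this is~\eqref{e_DS} for functions of one spin. Suppose instead that~\eqref{e_SS} holds, and let $g$ be $1$-Lipschitz. For $k\notin S$,
\[
\nabla_k\,\mu_S^x(g(x_j))=-\cov_{\mu_S^x}\big(g(x_j),h(x_j)\big),\qquad h(x_j)=\mu_{S\setminus j}^x\Big(\sum_{l\in S}M_{kl}x_l\Big).
\]
Here $h'=M_{kj}-\sum_{l,l'\in S\setminus j}M_{kl}\cov_{\mu_{S\setminus j}^x}(x_l,x_{l'})M_{l'j}$, so $|h'|\le(J+J*G*J)(j-k)$. The covariance above is at most $\|h'\|_\infty\var_{\mu_S^x}(x_j)$ in absolute value. Thus~\eqref{e_W1} holds with the kernel $G(0)(J+J*G*J)$. From now on $G$ denotes the kernel in~\eqref{e_W1}.

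\subsubsection*{The LSI for the marginal of one spin}

Fix $o\in V$ and let $U(a)=-\log\int e^{-H(a,z)}dz$, where $a$ is the spin at $o$. Let $\mu^a$ be the conditional law of the other spins. We show that $U$ is a bounded perturbation of a uniformly convex function, following the triangular transport proof of Pr\'ekopa's theorem.

Fix $a,b\in\R$ and an ordering of $V\setminus o$. Let $\tau$ be the Knothe--Rosenblatt map from $\mu^a$ to $\mu^b$ (see~\cite[Chapter~1]{Vi}). It is a triangular diffeomorphism with positive diagonal derivatives. Let $Z\sim\mu^a$, $X=(a,Z)$ and $Y=(b,\tau Z)$. Given the earlier coordinates, $X_j$ and $Y_j$ are coupled monotonically, which is optimal for $W_1$. By~\eqref{e_W1}, the numbers $u_j=\E|X_j-Y_j|$, $j\neq o$, satisfy
\[
u_j\le G(j-o)|a-b|+(Nu)_j,\qquad\text{with }P_{jk}=G(j-k).
\]
By~\eqref{e_order}, some ordering therefore has
\[
\sum_{j\in V}\E|X_j-Y_j|\le C_1|a-b|,\qquad C_1=1+\|G\|_1e^{\|G\|_1}.
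\]

Let $0<t<1$ and $c=(1-t)a+tb$. The map $(1-t)\mathrm{Id}+t\tau$ is injective. Its Jacobian is at least $(\det D\tau)^t$, by the arithmetic-geometric mean inequality for the diagonal entries. Moreover $\det D\tau(Z)=e^{H(Y)-H(X)+U(a)-U(b)}$. Changing variables in the integral that defines $U(c)$ gives
\[
e^{-U(c)}\ge e^{-(1-t)U(a)-tU(b)}\,\E\exp\Big((1-t)H(X)+tH(Y)-H\big((1-t)X+tY\big)\Big).
\]
By~\eqref{e_psi} and~\eqref{e_M}, the last exponent is at least $t(1-t)\big(\frac\delta2|a-b|^2-2C_0\sum_j|X_j-Y_j|\big)$. By Jensen's inequality, the function $\tilde U(a)=U(a)-\frac\delta4a^2$ satisfies
\[
\tilde U(c)-(1-t)\tilde U(a)-t\tilde U(b)\le t(1-t)\Big(2C_0C_1|a-b|-\frac\delta4|a-b|^2\Big)\le C_2:=\frac{C_0^2C_1^2}\delta .
\]
On $\R$ the convex envelope is an infimum over two-point combinations, so $\tilde U$ exceeds its convex envelope by at most $C_2$. Hence $\mu|_o$ satisfies LSI($\varrho_1$) with $\varrho_1=\frac\delta2e^{-C_2}$. The same argument applies to every $\mu_S^x|_j$.

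\subsubsection*{Conclusion}

Let $f$ be as in Section~\ref{s_lsi}, with bounded gradient. For an ordering $i_1,\dots,i_n$ of $V$ put $S_k=\{i_1,\dots,i_k\}$ and $u_{i_k}=F(i_k,S_{k-1})$, with $F$ as in~\eqref{e_F}. The density of $\nu_{S_k}^x|_{i_k}$ with respect to $\mu_{S_k}^x|_{i_k}$ is $f_{S_{k-1}}/f_{S_k}$. So the chain rule, the LSI just proved and~\eqref{e_OV} give
\[
\Ent(\nu\|\mu)\le\frac{|u|^2}{2\varrho_1},\qquad w(i_k,S_k)\le\frac{u_{i_k}}{\varrho_1}.
\]
Fix $k$, let $T=S_{k-1}$, and put $g_l=\mu_{S_l}^x(\nabla_{i_k}H)$ for $0\le l<k$. Telescoping gives
\[
(\nu_T^x-\mu_T^x)(\nabla_{i_k}H)=\sum_{l=1}^{k-1}\nu_T^x(g_{l-1}-g_l)=\sum_{l=1}^{k-1}\nu_T^x\big((\nu_{S_l}-\mu_{S_l})(g_{l-1})\big).
\]
Among the spins in $S_l$, the function $g_{l-1}$ depends only on $x_{i_l}$. By~\eqref{e_J} and~\eqref{e_W1}, its Lipschitz constant in that variable is at most $(J+J*G)(i_k-i_l)$. So~\eqref{e_force} yields
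\[
u\le b+Nu,\qquad\text{with }b_i=\sqrt{I_i}\text{ and }P_{ij}=\varrho_1^{-1}(J+J*G)(i-j).
\]
The operator norm of $P$ is at most $p=\varrho_1^{-1}\|J+J*G\|_1$. For a uniformly random ordering, \eqref{e_order} gives
\[
\E|N^mb|^2\le(P^mb)\cdot\E\,N^mb\le p^{2m}I/m!\,.
\]
By Minkowski's inequality,
\[
\Ent(\nu\|\mu)\le\frac{\E|u|^2}{2\varrho_1}\le\frac1{2\varrho_1}\Big(\sum_{m\ge0}\frac{p^m}{\sqrt{m!}}\Big)^2I .
\]
The constant is finite and does not depend on $\Lambda$ or $\omega$. \qed

\section{Proof of Proposition~\ref{p_sharp}: The hypotheses are needed}\label{s_sharp}

(a) The uniform LSI follows from the Bakry--\'Emery criterion. For $\Lambda=\{i,j\}$,
\[
|\cov_{\mu_\Lambda^\omega}(x_i,x_j)|=\frac{|M_{ij}|}{M_{ii}M_{jj}-M_{ij}^2}\ge\frac{|M_{ij}|}{\sup_kM_{kk}^2}.
\]
For the last assertion, choose disjoint pairs $\{i,j\}$ such that every $z\ne0$ occurs as a difference $i-j$. Put $M_{ij}=(1+|i-j|)^{-d}$ on these pairs, $M_{ii}=2$, and $M_{ij}=0$ otherwise. This matrix is diagonally dominant and bounded, but no kernel dominates it.

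\medskip
(b) Partition $\Z^d$ into sets $V_n$ with $|V_n|=n$, $n\ge2$, and let different sets not interact. Let $\Phi$ be smooth, even and convex, with $\Phi=0$ on $[-1,1]$ and $\Phi'(z)=z$ for $|z|\ge2$. On $V_n$ take the Hamiltonian
\[
\sum_iF_n(x_i)+\frac{\Theta_n}2\sum_{i<j}(x_i-x_j)^2,\qquad F_n(z)=\frac1n\sqrt{1+nz^2}+\Phi(z),
\]
with $\Theta_n\ge1$. It has the form~\eqref{e_H} with $\psi_{i,c}(z)=\frac1n\sqrt{1+nz^2}$, $\psi_{i,b}(z)=\Phi(z)-z^2/2$ and $M_{ii}=1+\sum_{j\ne i}|M_{ij}|$.

Write $x=y\mathbf 1/\sqrt n+v/\sqrt{n\Theta_n}$ with $v\perp\mathbf 1$. As $\Theta_n\to\infty$, the unnormalized density of $(y,v)$ under $\mu_{V_n}$ converges to
\[
\exp\Big(-\sqrt{1+y^2}-n\Phi(y/\sqrt n)-|v|^2/2\Big),
\]
and by convexity of $F_n$ it is dominated by this limit. We can therefore choose the $\Theta_n$ so large that $\sup_n\int|x|^2d\mu_{V_n}<\infty$ and that the law of $y$ converges weakly, as $n\to\infty$, to $\pi\propto e^{-\sqrt{1+y^2}}dy$.

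A log-concave probability measure $\mu$ satisfies the PI with constant $c/\int|x|^2d\mu$, where $c>0$ is absolute~\cite{KLS,Bo}. So the measures $\mu_{V_n}$ satisfy the PI with a common constant. On a proper subset of $V_n$ the Hessian is at least $\Theta_n\ge1$, whatever the boundary values. Every $\mu_\Lambda^\omega$ is a product of measures of these two kinds, so a uniform PI holds by tensorization. A uniform LSI would pass to the laws of $y$ and to their limit $\pi$. This is impossible, because the LSI implies Gaussian tails. \qed

\end{document}
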